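\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\MM}{\mathcal{M}_M}
\newcommand{\FF}{\mathcal{F}_M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Interior of Root Sets of Power Series]{A Short Proof that Nonreal Polynomial Roots are Interior to Root Sets of Power Series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal{M}_M$ be the set of zeros in the unit disk of power series with constant term $1$ and integer coefficients of modulus at most $M$. Kewarth recently proved that the nonreal zeros of the polynomials among these series lie in the interior of $\mathcal{M}_M$. We give a short proof whose only outside ingredient is that two paths crossing a rectangle in different directions must meet. The proof produces an explicit neighbourhood of each zero. We also recover Kewarth's two theorems on the boundary of $\mathcal{M}_M$.
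\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $M \geqslant 1$, put $E_M = \{-M, \dots, M\}$, and write $\D$ for the open unit disk. We consider the family of power series
\[
\FF = \Big\{ 1 + \sum_{j=1}^\infty p_j z^j \;\Big|\; p_j \in E_M \Big\}
\]
and its root set
\[
\MM = \{ \lambda \in \D \mid F(\lambda) = 0 \text{ for some } F \in \FF \}.
\]
Boundaries are taken relative to $\D$.

The set $\mathcal{M}_1$ was introduced by Barnsley and Harrington \cite{BH}. Bandt \cite{Ba} conjectured that its interior is dense in it away from the real axis. This was proved by Calegari, Koch and Walker \cite{CKW}, and for general $M$ by Espigul\'e \cite{Es} and Kewarth \cite{Ke}. A finer question is whether the nonreal roots of the polynomials in $\FF$ are themselves interior points. Solomyak and Xu \cite{SX} showed that they are in part of $\mathcal{M}_1$, and the work of Espigul\'e, Juher and Salda\~na \cite{EJS}, \cite{EJ} settled the case $M \geqslant 19$.

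All of these proofs use the self-similar set
\[
A_\lambda = \Big\{ \sum_{j=0}^\infty b_j \lambda^j \;\Big|\; b_j \in \{0, \dots, M\} \Big\},
\]
the attractor of the maps $f_b(z) = \lambda z + b$, $0 \leqslant b \leqslant M$. The complete answer is the main theorem of \cite{Ke}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Kewarth]
\label{intthm}
If $\lambda \in \D \setminus \R$ is a root of a polynomial in $\FF$, then $\lambda \in \inte \MM$.
\end{theorem}

We prove an explicit form of this statement. Define a positive continuous function on $\D \setminus \R$ by
\[
c(\lambda) = \frac{|\im \lambda|}{M+1} \, |\lambda|^{\pi / |\im \lambda|}.
\]

\begin{theorem}
\label{septhm}
Let $P \in \FF$ be a polynomial of degree at most $N$. Every $\lambda \in \D \setminus \R$ satisfying
\[
|P(\lambda)| < c(\lambda) |\lambda|^{N+1}
\]
belongs to $\inte \MM$.
\end{theorem}

In particular the opposite inequality holds at nonreal boundary points. This is the separation estimate of \cite[Section 4]{Ke}, where the constant is not explicit. The other two theorems of that paper also follow quickly, and we include their proofs.

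\begin{theorem}[Kewarth]
\label{hthm}
Let $\lambda \in \partial \MM \setminus \R$ and $s = \log(M+1) / \log(1/|\lambda|)$. Then the maps $f_0, \dots, f_M$ satisfy the open set condition, $0 < \mathcal{H}^s(A_\lambda) < \infty$, and $\dim_H A_\lambda = s$.
\end{theorem}

\begin{theorem}[Kewarth]
\label{areathm}
The set $\partial \MM$ is Lebesgue null.
\end{theorem}

As in \cite{SX} and \cite{Ke}, the point is to find a neighbourhood of $0$ in $A_\lambda - A_\lambda$. Kewarth obtains one by contradiction when $A_\lambda$ is connected and has empty interior. He passes to a Hausdorff limit, shows that its slices in some direction are intervals, and deduces that it has interior. He then returns to the parameter plane using Rouch\'e's theorem and the simplicity of roots, which comes from Jensen's formula. Parameters with $|\lambda| \geqslant (M+1)^{-1/2}$ require a theorem of Solomyak and a separate area argument.

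None of these steps is needed here. We observe that $\lambda$ and $1 + p_1 \lambda$, where $1 + p_1 z + \cdots$ is a series of least modulus at $\lambda$, are both chords of a thickened copy of $\lambda^2 A_\lambda$. A single crossing of paths then shows that $A_\lambda - A_\lambda$ contains the parallelogram they span, up to an error equal to that least modulus. This works for every nonreal $\lambda$, whether or not $A_\lambda$ is connected, so the parameter never has to be moved.

Two ideas come from the method of traps in \cite{CKW}: the short hop lemma (lemma~\ref{hoplemma} below), and proving that a gap vanishes by bounding it by a fraction of itself. Both were adapted to general $M$ in \cite{Es}. Lemma~\ref{parlemma} is a two-chord variant of Hopf's chord theorem \cite{Ho}, and its proof parallels the proof of that theorem in \cite[Section 2]{Es}. See \cite{Be} for other results on chords forced by given chords. We claim no novelty for this lemma, only for its use in proposition~\ref{diffprop}. The parallelograms of \cite{EJ} arise differently, from a self-covering property that holds only in part of the parameter space.

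\section{Preliminaries}

We write $\overline{B}(r)$ for the closed disk of radius $r$ about $0$. For $0 < |\lambda| < 1$ let
\[
D_\lambda = A_\lambda - A_\lambda = \Big\{ \sum_{j=0}^\infty p_j \lambda^j \;\Big|\; p_j \in E_M \Big\}.
\]
This set is compact, $-D_\lambda = D_\lambda$, and $\lambda D_\lambda \subseteq D_\lambda$. The values at $\lambda$ of the series in $\FF$ form the compact set $1 + \lambda D_\lambda$, so we may define
\[
\delta(\lambda) = \min_{F \in \FF} |F(\lambda)| = \dist(1, \lambda D_\lambda).
\]
Thus $\lambda \in \MM$ exactly when $\delta(\lambda) = 0$.

The following standard fact (see \cite[Lemma 2]{Ma}) is the only result we quote in proving theorems~\ref{intthm} and~\ref{septhm}.

\begin{lemma}
\label{crosslemma}
In a closed rectangle, a path joining the left and right sides meets every path joining the bottom and top sides.
\end{lemma}

Next is the short hop lemma of \cite[Lemma 5.2.2]{CKW}, with the proof given in \cite[Section 2]{Es}.

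\begin{lemma}
\label{hoplemma}
If $k \geqslant 0$ and $r > |\lambda|^k \delta(\lambda)$, then $\lambda^k A_\lambda + \overline{B}(r/2)$ is path connected.
\end{lemma}

\begin{proof}
By scaling we may take $k = 0$. Call a set \emph{$t$-chained} if any two of its points are joined by a finite sequence in the set with steps of length at most $t$. Suppose $A_\lambda$ is $t$-chained. It is the union of the pieces $b + \lambda A_\lambda$, $0 \leqslant b \leqslant M$. Each piece is $|\lambda| t$-chained, and consecutive pieces are at distance $\delta(\lambda)$. So $A_\lambda$ is $\max\{|\lambda| t, \delta(\lambda)\}$-chained. Starting from $t = \operatorname{diam} A_\lambda$ and iterating, we find that $A_\lambda$ is $r$-chained. The closed disks of radius $r/2$ about consecutive points of such a chain intersect, and the lemma follows.
\end{proof}

\section{Difference Sets}

In this section we show that every point of the disk $\overline{B}(c(\lambda))$ is within $\delta(\lambda)$ of $D_\lambda$. We start with a general lemma.

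\begin{lemma}
\label{parlemma}
Let $Z \subseteq \C$ be compact and path connected, and let $u, v \in Z - Z$ be linearly independent over $\R$. Then for all $x, y \in [0, 1]$:
\[
xu + yv \in (Z - Z) + \{0, u, v, u + v\}.
\]
\end{lemma}

\begin{proof}
After a real linear change of coordinates, $u = 1$ and $v = i$. Put $w = x + iy$ and
\[
X = Z \cup (Z + 1), \qquad Y = w + \big( Z \cup (Z - i) \big).
\]
Both sets are path connected, because $1, i \in Z - Z$. If the bounding box of $Z$ is $[a, b] \times [a', b']$, then those of $X$ and $Y$ are
\[
[a, b+1] \times [a', b'] \quad \text{and} \quad [a + x, b + x] \times [a' + y - 1, b' + y].
\]
So both lie in the rectangle $[a, b+1] \times [a' + y - 1, b' + y]$, where $X$ meets the left and right sides and $Y$ meets the bottom and top. By lemma~\ref{crosslemma} they intersect. That is, $z + \epsilon = w + z' - \epsilon' i$ for some $z, z' \in Z$ and $\epsilon, \epsilon' \in \{0, 1\}$, which gives $w = (z - z') + \epsilon + \epsilon' i$.
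\end{proof}

\begin{proposition}
\label{diffprop}
If $\lambda \in \D \setminus \R$ and $|w| \leqslant c(\lambda)$, then $\dist(w, D_\lambda) \leqslant \delta(\lambda)$.
\end{proposition}

\begin{proof}
Write $\delta = \delta(\lambda)$ and $W = D_\lambda + \overline{B}(\delta)$. Note that $0 \in W$, $-W = W$ and $\lambda W \subseteq W$. Choose $F(z) = 1 + p_1 z + \cdots$ in $\FF$ with $|F(\lambda)| = \delta$. Replacing $\lambda$ by $-\lambda$ and $F(z)$ by $F(-z)$ does not change $D_\lambda$, $\delta$ or $c(\lambda)$, so we may assume $p_1 \leqslant 0$. By complex conjugation we may also assume that $\theta = \arg \lambda$ lies in $(0, \pi)$. Set
\[
u = \lambda, \qquad v = 1 + p_1 \lambda.
\]

\emph{The set $W$ contains the parallelogram $\Pi = [0,1]u + [0,1]v$.} Let $r > \delta$. By lemma~\ref{hoplemma} the compact set $Z = \lambda^2 A_\lambda + \overline{B}(r/2)$ is path connected, and
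\[
Z - Z = \lambda^2 D_\lambda + \overline{B}(r).
\]
Both $u - \lambda F(\lambda)$ and $v - F(\lambda)$ lie in $\lambda^2 D_\lambda$, so $u, v \in Z - Z$. Since $-M \leqslant p_1 \leqslant 0$, each of $0, u, v, u + v$ has the form $e_0 + e_1 \lambda$ with $e_0, e_1 \in E_M$. Lemma~\ref{parlemma} therefore gives
\[
\Pi \subseteq \{0, u, v, u+v\} + \lambda^2 D_\lambda + \overline{B}(r) \subseteq D_\lambda + \overline{B}(r).
\]
Now let $r$ decrease to $\delta$.

\emph{The parallelogram $\Pi$ contains the sector}
\[
S = \Big\{ w \;\Big|\; 0 \leqslant \arg w \leqslant \theta, \ 0 < |w| \leqslant \frac{\im \lambda}{M+1} \Big\}.
\]
Indeed, any $w \in S$ equals $\alpha + \beta \lambda$, where $\alpha = \im(\lambda \overline{w}) / \im \lambda$ and $\beta = \im w / \im \lambda$ both lie in $[0, \frac{1}{M+1}]$. Then $w = (\beta - p_1 \alpha) u + \alpha v$ has both coefficients in $[0, 1]$.

\emph{The sets $\pm \lambda^j S$, $j \geqslant 0$, cover the punctured disk.} Let $0 < |w| \leqslant c(\lambda)$. Changing the sign of $w$ if necessary, assume $0 \leqslant \arg w < \pi$, and put $j = \lfloor \arg w / \theta \rfloor$. Since $\theta \geqslant \sin \theta \geqslant \im \lambda$, we have $j \leqslant \pi / \im \lambda$. By the definition of $c(\lambda)$ this gives $\lambda^{-j} w \in S$. Hence $w \in \lambda^j W \subseteq W$.
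\end{proof}

\section{Separation Estimates}

The main results now follow by appending a suitable tail to $P$.

\begin{proof}[Proof of theorem~\ref{septhm}]
Apply proposition~\ref{diffprop} to $w = -P(\lambda) / \lambda^{N+1}$ to get $h \in D_\lambda$ with $|h - w| \leqslant \delta(\lambda)$. The number $P(\lambda) + \lambda^{N+1} h$ is the value at $\lambda$ of a series in $\FF$, so
\[
\delta(\lambda) \leqslant |P(\lambda) + \lambda^{N+1} h| = |\lambda|^{N+1} |h - w| \leqslant |\lambda|^{N+1} \delta(\lambda).
\]
Thus $\delta(\lambda) = 0$ and $\lambda \in \MM$. For fixed $P$ and $N$ the parameters satisfying the hypothesis form an open set, so they all lie in $\inte \MM$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intthm}]
A nonreal root $\lambda \in \D$ of $P$ satisfies the hypothesis of theorem~\ref{septhm}, because $c(\lambda) |\lambda|^{N+1} > 0$.
\end{proof}

\section{Hausdorff Measure and Dimension}

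For theorem~\ref{hthm} we need the separation estimate for polynomials with any constant term. We use the following case of Hopf's theorem \cite[Satz I]{Ho}: if $Z \subseteq \C$ is compact and connected and $Z - Z$ contains a positive integer, then $1 \in Z - Z$. It is combined with the short hop lemma in the same way as in \cite[Proposition 2.5]{Es}.

\begin{lemma}
\label{generallemma}
Let $\lambda \in \D \setminus \R$ with $\lambda \notin \inte \MM$. Every nonzero polynomial $Q$ of degree less than $n$ with coefficients in $E_M$ satisfies $|Q(\lambda)| \geqslant c(\lambda) |\lambda|^n$.
\end{lemma}

\begin{proof}
By continuity it suffices to treat $\lambda \notin \MM$, so that $\delta = \delta(\lambda) > 0$. Dividing $Q$ by $\pm z^k$ and replacing $n$ by $n - k$, we may assume that $d = Q(0)$ is positive. Suppose the inequality fails. Then proposition~\ref{diffprop} gives $h \in D_\lambda$ with $|Q(\lambda) + \lambda^n h| \leqslant |\lambda|^n \delta$, and so $\dist(d, \lambda D_\lambda) \leqslant |\lambda| \delta$.

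Choose $r$ with $|\lambda| \delta < r < \delta$. The set $Z = \lambda A_\lambda + \overline{B}(r/2)$ is connected by lemma~\ref{hoplemma}, and $Z - Z = \lambda D_\lambda + \overline{B}(r)$ contains $d$. By Hopf's theorem it contains $1$. This means $\delta \leqslant r$, a contradiction.
\end{proof}

We also quote three facts about the attractor $A$ of finitely many contracting similarities of the plane with similarity dimension $s$. First, $\mathcal{H}^s(A) < \infty$ \cite{Hu}. Second, $\mathcal{H}^s(A) > 0$ if the identity is not in the closure of the set of maps $f_{\mathbf{a}}^{-1} \circ f_{\mathbf{b}}$ \cite{BG}. Here $f_{\mathbf{a}}$ and $f_{\mathbf{b}}$ are the compositions along finite words $\mathbf{a}$ and $\mathbf{b}$ with different first letters. Third, $\mathcal{H}^s(A) > 0$ implies the open set condition \cite{Sc}.

\begin{proof}[Proof of theorem~\ref{hthm}]
If $\mathbf{a}$ and $\mathbf{b}$ have different lengths, the ratio of $f_{\mathbf{a}}^{-1} \circ f_{\mathbf{b}}$ is at most $|\lambda|$ or at least $1/|\lambda|$. If both have length $n$, this map is the translation by
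\[
\lambda^{-n} \sum_{j=0}^{n-1} (b_j - a_j) \lambda^j,
\]
which has modulus at least $c(\lambda)$ by lemma~\ref{generallemma}. So these maps stay away from the identity, and the three facts above give the theorem.
\end{proof}

\section{Lebesgue Measure of the Boundary}

We follow the density argument of \cite[Section 6]{Ke}. Rescaling by the multiplicity of the root avoids having to know that it is simple.

\begin{proof}[Proof of theorem~\ref{areathm}]
By the Lebesgue density theorem it is enough to show that no $\lambda \in \partial \MM \setminus \R$ is a density point of $\partial \MM$. Power series with coefficients in $E_M$ are uniformly Lipschitz on compact subsets of $\D$, so the function $\delta$ is continuous and $\delta(\lambda) = 0$. Choose $F \in \FF$ vanishing at $\lambda$, say $F(z) = a (z - \lambda)^m + \cdots$ with $a \neq 0$, and choose $t$ with $t^m = \lambda$. For $n \geqslant 1$ write $F(z) = P_n(z) + z^n H_n(z)$ with $\deg P_n < n$.

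Put $z_n = \lambda + t^n \zeta$. As $n \to \infty$ we have, locally uniformly in $\zeta \in \C$:
\[
(z_n / \lambda)^n \to 1, \qquad \lambda^{-n} F(z_n) \to a \zeta^m, \qquad H_n(z_n) - H_n(\lambda) \to 0.
\]
Pass to a subsequence along which $H_n(\lambda) \in D_\lambda$ converges to some $h$. Along it, $P_n(z_n) / z_n^n \to a \zeta^m - h$ locally uniformly. Let $B$ be a closed disk about a root of $a \zeta^m - h$, small enough that $|a \zeta^m - h| \leqslant c(\lambda)/2$ on $B$. For all large $n$ in the subsequence, theorem~\ref{septhm} applied to $P_n$ gives
\[
\lambda + t^n B \subseteq \inte \MM.
\]
Fix $R$ with $B \subseteq \overline{B}(R)$. The disks $\lambda + t^n B$ miss $\partial \MM$ and fill a fixed proportion of the disks $\lambda + \overline{B}(R|t|^n)$, whose radii tend to $0$. So $\lambda$ is not a density point of $\partial \MM$.
\end{proof}

\begin{thebibliography}{CKW}

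\bibitem[Ba]{Ba} C. Bandt, \emph{On the Mandelbrot set for pairs of linear maps}, Nonlinearity \textbf{15} (2002), 1127--1147.

\bibitem[BG]{BG} C. Bandt and S. Graf, \emph{Self-similar sets 7. A characterization of self-similar fractals with positive Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{114} (1992), 995--1001.

\bibitem[BH]{BH} M. F. Barnsley and A. N. Harrington, \emph{A Mandelbrot set for pairs of linear maps}, Phys. D \textbf{15} (1985), 421--432.

\bibitem[Be]{Be} N. Beluhov, \emph{Leaper embeddings}, arXiv:2503.18700 (2025).

\bibitem[CKW]{CKW} D. Calegari, S. Koch and A. Walker, \emph{Roots, Schottky semigroups, and a proof of Bandt's conjecture}, Ergodic Theory Dynam. Systems \textbf{37} (2017), 2487--2555.

\bibitem[Es]{Es} B. Espigul\'e, \emph{Regular closedness off the real axis for root closures of bounded-height integer polynomials}, arXiv:2610.38971 (2026).

\bibitem[EJ]{EJ} B. Espigul\'e and D. Juher, \emph{Semialgebraic interior layers in root closures of bounded-height integer polynomials}, arXiv:2603.07397 (2026).

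\bibitem[EJS]{EJS} B. Espigul\'e, D. Juher and J. Salda\~na, \emph{Collinear fractals and Bandt's conjecture}, Fractal Fract. \textbf{8} (2024); arXiv:2411.00160.

\bibitem[Ho]{Ho} H. Hopf, \emph{\"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege}, Comment. Math. Helv. \textbf{9} (1936/37), 303--319.

\bibitem[Hu]{Hu} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

\bibitem[Ke]{Ke} J. Kewarth, \emph{Boundary and interior of root sets of power series}, arXiv:2610.36279 (2026).

\bibitem[Ma]{Ma} R. Maehara, \emph{The Jordan curve theorem via the Brouwer fixed point theorem}, Amer. Math. Monthly \textbf{91} (1984), 641--643.

\bibitem[Sc]{Sc} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. \textbf{122} (1994), 111--115.

\bibitem[SX]{SX} B. Solomyak and H. Xu, \emph{On the `Mandelbrot set' for a pair of linear maps and complex Bernoulli convolutions}, Nonlinearity \textbf{16} (2003), 1733--1749.

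\end{thebibliography}

\end{document}
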